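\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Pb}{\overline{\Phi}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of the Phase Transition for the Largest Pearson Correlation Coefficient under Autoregressive Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $n$ observations from a $p$-dimensional normal population with covariance matrix $(r^{|i-j|})$, Jiang and Pham showed that the limit law of the largest sample correlation changes when $r\sqrt{n/\log p}$ crosses $2-\sqrt2$. We give a short, self-contained proof. It reveals the columns of the data matrix one at a time and adds up conditional probabilities of exceedance. No high-dimensional central limit theorem, Gaussian comparison inequality or Chen--Stein bound is needed. The same argument covers the critical window and the case $r\to1$. It requires only $\log p=o(n^{1/3})$, as Jiang and Pham conjectured, and $1-r\ge p^{-\theta}$ for some $\theta<1/2$. The exponent $1/2$ cannot be increased.
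\end{abstract}

\noindent\textit{MSC:} Primary 62E20; secondary 60G70.\\
\textit{Keywords:} sample correlation matrix, extreme values, autoregression, phase transition.

\section{Introduction}

Consider an $n\times p$ data matrix whose rows are independent draws from one population, and let $\hat r_{ij}$ be the Pearson correlation of columns $i$ and $j$. For a population with i.i.d.\ coordinates and enough moments, and for $p$ proportional to $n$, Jiang \cite{Jiang04} proved that
\[
n\max_{i<j}\hat r_{ij}^{\,2}-4\log p+\log\log p
\]
has a limit of Gumbel type. The conditions on the moments and on the dimension were later relaxed by Zhou \cite{Zhou07}, Liu et al.\ \cite{LLS08}, Cai and Jiang \cite{CJ11}, and Shao and Zhou \cite{SZ14}. Cai and Jiang \cite{CJ12} treated spherical distributions, for which the sample correlations are pairwise independent. In statistics, maxima of this kind are used to test against sparse alternatives; see Cai et al.\ \cite{CLX13}.

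Dependence among the coordinates can change the limit. Fan and Jiang \cite{FJ19} found a phase transition for equicorrelated normal populations, and Heiny et al.\ \cite{HJPQ26} recently gave shorter proofs for that model. Boucher et al.\ \cite{BCZ21} studied banded covariance matrices with an extra band of correlations of size $\gamma\sqrt{(\log p)/n}$. They showed that the usual Gumbel limit survives when $|\gamma|<2-\sqrt2$ and the extra band is not too wide.

This paper concerns the main theorem of Jiang and Pham \cite{JP25}. The population is normal with the $AR(1)$ covariance matrix
\begin{equation}\label{cov}
\Sigma=(r^{|i-j|})_{1\le i,j\le p},\qquad 0\le r=r_n<1 .
\end{equation}
For normal data, subtracting the sample means has the same effect in law as removing one observation. As in \cite{JP25}, we therefore take the rows to be $N(0,\Sigma)$, call the columns $X_1,\dots,X_p\in\mathbb R^n$, and study
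\[
\cL_n=\max_{1\le i<j\le p}\hat\rho_{ij},\qquad
\hat\rho_{ij}=\frac{\langle X_i,X_j\rangle}{|X_i|\,|X_j|}.
\]
Jiang and Pham showed that the entries with $j-i\ge2$ determine $\cL_n$ when $r\sqrt{n/\log p}$ has a limit below $2-\sqrt2$. The adjacent entries $\hat\rho_{j-1,j}$ determine it when the limit is above that value.

Their proof linearizes the $\hat\rho_{ij}$ and replaces them by a Gaussian field, using a high-dimensional central limit theorem \cite{CCK17,Koike}. The field is then analyzed with a comparison bound \cite{CCK15}, Gaussian concentration, and extreme value results for dependent normal arrays. Six auxiliary lemmas are proved in a supplement, and the case $r\to1$ has a separate proof there. They expected that Poisson approximation would also work, perhaps under $\log p=o(n^{1/3})$, but reported that this route was much longer.

We show that Poisson approximation is short if one conditions on the \emph{earlier columns}. The columns form a Markov chain, so the new randomness in $X_j$ is a single standard normal vector. When $r$ is small, the entries $\hat\rho_{ij}$ with $i<j$ are essentially projections of this vector on known directions, and such projections are exactly normal. When $r$ is larger, only $\hat\rho_{j-1,j}$ matters, and its conditional law depends on the past through $|X_{j-1}|$ alone. In both cases the conditional probabilities of exceedance have an almost constant sum, and this determines the limit.

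The tools are classical. The last implication is due to Freedman \cite{Freedman74}, and Durrett and Resnick \cite{DR78} used conditional probabilities in this way to study maxima. We also use the Bartlett decomposition of a pair of normal vectors (see \cite{Anderson}) and Gebelein's covariance inequality \cite{Gebelein}. We include the few lines that prove each in the form needed. The limit laws, their normalizations, and the division into adjacent and nonadjacent entries all come from \cite{JP25}, but no result of that paper is used.

Section \ref{sec:main} states the results and compares them with those of \cite{JP25}. Section \ref{sec:remarks} has some remarks on the method, and Section \ref{sec:proof} has the proofs.

\section{Main results and discussion}\label{sec:main}

\subsection{Notation}

Limits are taken as $n\to\infty$, with $p=p_n\to\infty$. We write $|\cdot|$ for the Euclidean norm and $\Pb(t)=\PP(N(0,1)>t)$. The law of the length of a standard normal vector in $\mathbb R^m$ is denoted by $\chi_m$. Put
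\[
\ell=\log p,\qquad \ve=\sqrt{\ell/n},\qquad \delta=\ell/\sqrt n,\qquad s=\sqrt{1-r^2}.
\]
Thus $\delta=\ve\sqrt\ell=\ve^2\sqrt n$, and the condition $\log p=o(n^{1/3})$ says that $\delta\sqrt\ell\to0$. The following constants are those of \cite{JP25}:
\begin{align*}
a_n&=2\sqrt{n\ell}, & b_n&=4\ell-\tfrac12\log(4\pi\ell), & K_1&=\tfrac1{2\sqrt2},\\
c_n&=\frac{\sqrt{2n\ell}}{1-r^2}, & d_n&=rc_n+2\ell-\tfrac12\log(4\pi\ell), & K_2&=\big(\tfrac12-\tfrac1{\sqrt8}\big)\log(4\pi),
\end{align*}
and
\[
\lambda_n=\sqrt2\,\ell\Big(\frac r\ve-(2-\sqrt2)\Big)-\Big(\frac12-\frac1{\sqrt8}\Big)\log\ell .
\]

\subsection{The $AR(1)$ covariance structure}

\begin{theorem}\label{thm}
Let $\Sigma$ be given by \eqref{cov}. Suppose that $\log p=o(n^{1/3})$ and that, for some fixed $\theta<1/2$, we have $1-r\ge p^{-\theta}$ for all large $n$. Then, for every $x\in\mathbb R$:
\begin{itemize}
\item[(i)] if $\lambda_n\to-\infty$, then $\PP(a_n\cL_n-b_n\le x)\to\exp(-K_1e^{-x})$;
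\item[(ii)] if $\lambda_n\to\lambda\in\mathbb R$, then $\PP(a_n\cL_n-b_n\le x)\to\exp\big(-K_1e^{-x}-e^{-x/\sqrt2-K_2+\lambda}\big)$;
\item[(iii)] if $\lambda_n\to\infty$, then $\PP(c_n\cL_n-d_n\le x)\to\exp(-e^{-x})$.
\end{itemize}
\end{theorem}

This statement contains all three $AR(1)$ theorems of \cite{JP25}, which we number as in the arXiv version. Write $L=\lim r\sqrt{n/\log p}=\lim r/\ve$.

\begin{itemize}
\item Their Theorem 1, the phase transition, assumes $\log p=o(n^{1/5})$ and $\limsup r_n<1$. Its case $0\le L<2-\sqrt2$ has $\lambda_n\to-\infty$ and follows from (i). Its case $2-\sqrt2<L\le\infty$ has $\lambda_n\to\infty$ and follows from (iii).
\item Their Theorem 2 is (i)--(iii) for $L=2-\sqrt2$, under the same assumptions.
\item Their Theorem 3 is (iii) under the assumptions $\log p=o(n^{1/7})$, $r\to1$ and $1-r\ge C/\log p$.
\end{itemize}

Jiang and Pham also asked what happens when $r$ tends to $1$ faster than this. Theorem \ref{thm} shows that nothing changes while $1-r\ge p^{-\theta}$ with $\theta<1/2$. The next result, a by-product of the proof, shows that $1/2$ is the right exponent.

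\begin{proposition}\label{prop}
Suppose that $\log p=o(n^{1/3})$ and $0<1-r\le p^{-\theta}$ for some fixed $\theta>1/2$. Then $c_n\cL_n-d_n\to-\infty$ in probability.
\end{proposition}

\section{Concluding remarks}\label{sec:remarks}

\noindent 1. The condition $\log p=o(n^{1/3})$ has two uses. It makes errors of size $\delta$ negligible on the scale $\ell^{-1/2}$ of the fluctuations. It also makes the $\chi_n$ density asymptotically normal within $3\sqrt\ell$ of $\sqrt n$. The lower bound on $1-r$ is used only in \eqref{var}.

\smallskip
\noindent 2. The argument depends on normality and on the Markov property. It does not cover the separate result of \cite{JP25} on general Toeplitz matrices (their Theorem 4), and we make no claim about that result or about non-Gaussian populations.

\smallskip
\noindent 3. Proposition \ref{prop} shows that the normalization in (iii) fails for $\theta>1/2$. It does not identify the limit law in that range.

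\section{Proof of main results}\label{sec:proof}

After three lemmas, the proof of Theorem \ref{thm} splits according to whether $r/\ve$ is bounded. Each case consists of a reduction to a simpler maximum, followed by an application of Lemma \ref{lem:freedman}. We assume $\log p=o(n^{1/3})$ throughout, and inequalities are asserted for large $n$.

\subsection{Proof of Theorem \ref{thm}}

The first lemma is a special case of Freedman's theorem \cite{Freedman74}.

\begin{lemma}\label{lem:freedman}
For each $n$, let $\cF_1\subset\dots\subset\cF_p$ be $\sigma$-fields. For $2\le j\le p$, let $E_j\in\cF_j$ and $h_j=\PP(E_j\mid\cF_{j-1})$. Suppose that $\max_jh_j\to0$ and $\sum_jh_j\to\mu$ in probability, where $\mu$ is a finite constant. Then $\PP(\text{no $E_j$ occurs})\to e^{-\mu}$.
\end{lemma}

\begin{proof}
Intersect $E_j$ with the event $\{h_j\le\frac12,\ h_2+\dots+h_j\le\mu+1\}$, which lies in $\cF_{j-1}$. With probability tending to one, this changes none of the indicators $\one_{E_j}$ and none of the $h_j$. So we may assume that $h_j\le\frac12$ and $\sum_jh_j\le\mu+1$ always. The product
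\[
\Pi=\prod_{j=2}^p\frac{1-\one_{E_j}}{1-h_j}
\]
has mean one, by successive conditioning. It is at most $4^{\mu+1}$, since $1-h\ge4^{-h}$ on $[0,\frac12]$. The hypotheses give $\prod_j(1-h_j)\to e^{-\mu}$ in probability, so $\Pi-e^{\mu}\one\{\text{no $E_j$ occurs}\}\to0$ in probability. Take expectations and use bounded convergence.
\end{proof}

\begin{lemma}\label{lem:chi}
Let $R\sim\chi_n$, $T\sim N(0,1)$ and $W\sim\chi_{n-1}$ be independent, and put $V=(R-\sqrt n,\,T,\,W-\sqrt n)$. Let $V^*\sim N(0,\operatorname{diag}(\frac12,1,\frac12))$ and $Q=[-3\sqrt\ell,3\sqrt\ell]^3$. Then $\PP(V\notin Q)=O(p^{-4})$ and, uniformly over Borel sets $S\subset\mathbb R^3$,
\[
\PP(V\in S)=(1+o(1))\,\PP(V^*\in S)+O(p^{-4}).
\]
\end{lemma}

\begin{proof}
For $m\in\{n-1,n\}$, the density $f$ of $\chi_m-\sqrt n$ satisfies
\[
f(y)/f(0)=\exp\big\{(m-1)\log(1+y/\sqrt n)-\sqrt n\,y-y^2/2\big\},\qquad y>-\sqrt n .
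\]
By Taylor's formula, this is $\exp\{-y^2+O(\delta\sqrt\ell)\}$ for $|y|\le3\sqrt\ell$. Since $\log(1+t)\le t$, it is at most $e^{2|y|-y^2/2}$ for all $y$. Dominated convergence now gives $f(0)\to\pi^{-1/2}$. Hence the ratio of the densities of $V$ and $V^*$ tends to one uniformly on $Q$. Moreover, each coordinate of $V$ or $V^*$ lies outside $[-3\sqrt\ell,3\sqrt\ell]$ with probability $O(e^{-(3\sqrt\ell-2)^2/2})=O(p^{-4})$.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $X$ and $\eta$ be independent $N(0,I_n)$ vectors. Let $0\le\rho<1$ and $\sigma=\sqrt{1-\rho^2}$, and let $\hat\rho$ be the cosine of the angle between $X$ and $\rho X+\sigma\eta$. Put
\[
R=|X|,\qquad T=\langle X,\eta\rangle/R,\qquad W=(|\eta|^2-T^2)^{1/2}.
\]
Then $(T,W)$ is independent of $X$, and $(R,T,W)$ has the law in Lemma \ref{lem:chi}. On the event $\{V\in Q\}$, uniformly in $\rho$,
\begin{equation}\label{pair}
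\frac{\sqrt n(\hat\rho-\rho)}{\sigma^2}=\rho(R-W)+\sigma T+O(\delta)
\qquad\text{and}\qquad |\hat\rho-\rho|\le10\sigma^2\ve .
\end{equation}
\end{lemma}

\begin{proof}
The claims about the laws follow from the rotation invariance of $\eta$. The vector $\rho X+\sigma\eta$ has component $\rho R+\sigma T$ along $X$, and its orthogonal part has length $\sigma W$. With $D=\rho(R-W)+\sigma T$, this gives the exact formula
\[
\hat\rho=\psi(\rho+D/W),\qquad\text{where}\quad\psi(t)=t\,(t^2+\sigma^2)^{-1/2}.
\]
On $\{V\in Q\}$ we have $|D|\le9\sqrt\ell$ and $W=\sqrt n(1+O(\ve))$. Now $\psi(\rho)=\rho$, and $\psi'(t)=\sigma^2(t^2+\sigma^2)^{-3/2}$ equals $\sigma^2(1+O(\ve))$ when $t-\rho=O(\ve)$. By the mean value theorem, $\sqrt n(\hat\rho-\rho)/\sigma^2=D(1+O(\ve))$. Both parts of \eqref{pair} follow.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm}.}

\smallskip
\noindent\textit{Step 1: Set-up.} Realize the columns as
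\begin{equation}\label{ar}
X_1=\xi_1,\qquad X_j=rX_{j-1}+s\,\xi_j\quad(2\le j\le p),
\end{equation}
where the $\xi_j$ are independent $N(0,I_n)$ vectors. Let $\cF_j$ be generated by $\xi_1,\dots,\xi_j$, and put $R_j=|X_j|$. Lemma \ref{lem:pair} applies to each pair $(X_i,X_j)$, $i<j$, with $\rho=r^{j-i}$. Let $\Omega_n$ be the event that $V\in Q$ for every such pair and that $|R_p-\sqrt n|\le3\sqrt\ell$. By Lemma \ref{lem:chi}, $\PP(\Omega_n)=1-O(p^{-2})$. On $\Omega_n$, for all $j$ and all $i<j$,
\begin{equation}\label{good}
|R_j-\sqrt n|\le3\sqrt\ell,\qquad |\hat\rho_{ij}-r^{j-i}|\le10\ve\,(1-r^{2(j-i)}).
\end{equation}

Define
\[
A(u)=2\sqrt\ell\,u-4\ell+\tfrac12\log(4\pi\ell),\qquad B(v)=\sqrt{2\ell}\,v-2\ell+\tfrac12\log(4\pi\ell).
\]
Then $a_n\cL_n-b_n=A(\sqrt n\cL_n)$ and $c_n\cL_n-d_n=B(\sqrt n(\cL_n-r)/s^2)$. A change of $O(\delta)$ in the argument alters $A$ or $B$ by $o(1)$. From $\Pb(t)\sim e^{-t^2/2}/(t\sqrt{2\pi})$ we get, for $x,y\in(-\infty,\infty]$,
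\begin{equation}\label{mills}
A(u)\to x\ \Longrightarrow\ \tfrac12p^2\,\Pb(u)\to K_1e^{-x},\qquad
B(v)\to y\ \Longrightarrow\ p\,\Pb(v)\to e^{-y};
\end{equation}
the infinite cases follow from the finite ones by monotonicity. By passing to subsequences, we may assume that either $r=O(\ve)$ or $r/\ve\to\infty$.

\medskip
\noindent\textit{Step 2: The case $r=O(\ve)$.} For $i<j$, put $G_{ij}=\langle X_i,\xi_j\rangle/R_i$. Given $\cF_{j-1}$, the variables $G_{1j},\dots,G_{j-1,j}$ are jointly normal, with mean $0$, variance $1$ and correlations $\hat\rho_{ik}$. Taking the inner product of \eqref{ar} with $X_i/R_i$ gives
\[
R_j\hat\rho_{ij}=rR_{j-1}\hat\rho_{i,j-1}+sG_{ij},\qquad\text{where }\hat\rho_{ii}=1 .
\]
On $\Omega_n$, every off-diagonal $\hat\rho_{ij}$ is $O(\ve)$, by \eqref{good}. So the left side is $\sqrt n\hat\rho_{ij}+O(\delta)$, and the first term on the right is $r\sqrt n\,\one\{i=j-1\}+O(\delta)$. In particular $G_{ij}=O(\sqrt\ell)$, so replacing $s=1+O(\ve^2)$ by $1$ costs $O(\delta)$. Therefore, on $\Omega_n$,
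\[
\sqrt n\cL_n=M_n+O(\delta),\qquad M_n:=\max_{i<j}\big(G_{ij}+r\sqrt n\,\one\{i=j-1\}\big).
\]
Likewise, dividing $\sqrt n(\cL_n-r)=O(\sqrt\ell)$ by $s^2$ costs $O(\delta)$. Hence
\begin{equation}\label{red1}
a_n\cL_n-b_n=A(M_n)+o_{\PP}(1),\qquad c_n\cL_n-d_n=B(M_n-r\sqrt n)+o_{\PP}(1).
\end{equation}

Let $u=u_n$ be a sequence and put $v=u-r\sqrt n$. We claim that if $A(u)\to x$ and $B(v)\to y$, with $x,y\in(-\infty,\infty]$, then
\begin{equation}\label{claim}
\PP(M_n\le u)\to\exp(-K_1e^{-x}-e^{-y}).
\end{equation}
Put $u_{ij}=v$ for $i=j-1$ and $u_{ij}=u$ for $i<j-1$. Let $E_j=\bigcup_{i<j}\{G_{ij}>u_{ij}\}$, so that $M_n\le u$ exactly when no $E_j$ occurs. With $h_j=\PP(E_j\mid\cF_{j-1})$ and $q_j=(j-2)\Pb(u)+\Pb(v)$, the Bonferroni inequalities give
\[
0\le q_j-h_j\le\sum_{i<k<j}\PP\big(G_{ij}+G_{kj}>u_{ij}+u_{kj}\mid\cF_{j-1}\big)
\le\sum_{i<k<j}\exp\Big\{-\frac{(u_{ij}+u_{kj})^2}{4(1+\hat\rho_{ik})}\Big\}.
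\]
Here $u\ge(2-o(1))\sqrt\ell$ and $v\ge(\sqrt2-o(1))\sqrt\ell$, while $\hat\rho_{ik}=o(1)$ uniformly on $\Omega_n$. At most $p^3$ triples $i<k<j$ have $k<j-1$, and at most $p^2$ have $k=j-1$. Since $(2+\sqrt2)^2/4>2$, on $\Omega_n$ we obtain
\[
0\le\sum_j(q_j-h_j)\le p^{3}\,p^{-4+o(1)}+p^{2}\,p^{-(2+\sqrt2)^2/4+o(1)}\to0 .
\]
By \eqref{mills}, $\max_jq_j\to0$ and $\sum_jq_j\to K_1e^{-x}+e^{-y}$. Lemma \ref{lem:freedman} now gives \eqref{claim}.

The definitions of $A$, $B$ and $\lambda_n$ yield the identity
\[
B(v)=A(u)/\sqrt2+K_2-\lambda_n .
\]
Fix $x\in\mathbb R$. For (i) and (ii), choose $u$ with $A(u)=x$. Then $B(v)$ tends to $\infty$ and to $x/\sqrt2+K_2-\lambda$, respectively. For (iii), choose $u$ with $B(v)=x$. Then $A(u)\to\infty$. In each case, \eqref{red1} and \eqref{claim} give the stated limit.

\medskip
\noindent\textit{Step 3: The case $r/\ve\to\infty$.} Here $\lambda_n\to\infty$, so we must prove (iii). The function $t+10\ve(1-t^2)$ increases on $[0,1]$. Hence \eqref{good} shows that, on $\Omega_n$,
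\[
\max_{j-i\ge2}\hat\rho_{ij}\le r^2+40\ve(1-r)<r-20\ve(1-r)\le\min_j\hat\rho_{j-1,j},
\]
as soon as $r>60\ve$. So only adjacent entries matter. Let $T_j,W_j$ be the variables of Lemma \ref{lem:pair} for $X=X_{j-1}$ and $\eta=\xi_j$, and put
\[
Y_{j-1}=r(R_{j-1}-\sqrt n),\qquad Z_j=sT_j-r(W_j-\sqrt n),\qquad D_j=Y_{j-1}+Z_j .
\]
By rotation invariance, $Z_j$ is independent of $\cF_{j-1}$. By \eqref{pair},
\begin{equation}\label{red2}
c_n\cL_n-d_n=B\big(\max_jD_j\big)+o_{\PP}(1).
\end{equation}
Fix $x\in\mathbb R$ and choose $v$ with $B(v)=x$, so that $v^2\sim2\ell$. It remains to show that $\PP(\max_jD_j\le v)\to\exp(-e^{-x})$.

Put $\tau=r^2/2\le1/2$. By Lemma \ref{lem:chi}, a probability concerning $(Y_{j-1},Z_j)$ may be computed with independent variables $Y^*\sim N(0,\tau)$ and $Z^*\sim N(0,1-\tau)$, up to a factor $1+o(1)$ and an error $O(p^{-4})$. The sum $D^*=Y^*+Z^*$ is standard normal. The difference $Y^*-\tau D^*$ is independent of $D^*$ and has variance at most one. Separating the cases $D^*>v+1$ and $v<D^*\le v+1$, we get
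\[
\PP\big(D^*>v,\ |Y^*-\tau v|>\sqrt v\big)\le\Pb(v+1)+2\,\Pb(v)\,\Pb(\sqrt v-1)=o(\Pb(v)).
\]
Together with \eqref{mills}, this gives
\begin{equation}\label{trunc}
p\,\PP(D_j>v)\to e^{-x},\qquad p\,\PP\big(D_j>v,\ |Y_{j-1}-\tau v|>\sqrt v\big)\to0 .
\end{equation}
So it suffices to show that, with probability tending to $\exp(-e^{-x})$, none of the events
\[
E_j=\big\{D_j>v,\ |Y_{j-1}-\tau v|\le\sqrt v\big\}
\]
occurs. We have $h_j=\PP(E_j\mid\cF_{j-1})=h(X_{j-1})$ for a function $h$ that does not depend on $j$. By \eqref{trunc}, $p\,\EE h(X_1)\to e^{-x}$. On $E_j$ we have $Z_j>(1-\tau)v-\sqrt v$, and so
\[
\sup h\le2\exp\Big\{-\frac{((1-\tau)v-\sqrt v)^2}{2(1-\tau)}\Big\}+O(p^{-4})\le p^{-1/2+o(1)},
\]
because $1-\tau\ge1/2$.

Finally, expand $h=\sum_\alpha h^{(\alpha)}H_\alpha$ in the orthonormal Hermite polynomials on $\mathbb R^n$, where $H_\alpha$ has degree $|\alpha|$. For $i\le j$ they satisfy $\EE[H_\alpha(X_j)\mid X_i]=r^{(j-i)|\alpha|}H_\alpha(X_i)$. This gives Gebelein's inequality
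\[
\operatorname{Cov}(h(X_i),h(X_j))=\sum_{\alpha\ne0}r^{(j-i)|\alpha|}\big(h^{(\alpha)}\big)^2\le r^{j-i}\,\EE h(X_1)^2 .
\]
Summing over all pairs,
\begin{equation}\label{var}
\operatorname{Var}\Big(\sum_jh_j\Big)\le\frac{2p}{1-r}\,(\sup h)\,\EE h(X_1)\le p^{\theta-1/2+o(1)}\to0 .
\end{equation}
Thus $\max_jh_j\to0$ and $\sum_jh_j\to e^{-x}$ in probability, and Lemma \ref{lem:freedman} completes the proof.\hfill$\square$

\subsection{Proof of Proposition \ref{prop}}

Here $r\to1$, and \eqref{red2} and \eqref{trunc} remain valid, since their proofs used no lower bound on $1-r$. We must show that $\PP(\max_jD_j>v)\to0$ for each fixed $x$. Since $\tau v-\sqrt v\sim\sqrt{\ell/2}$, by \eqref{trunc} it is enough to find $c<1/\sqrt2$ such that $\max_j(R_j-\sqrt n)\le c\sqrt\ell+1$ with probability tending to one.

Choose $\beta$ with $1/2<\beta<\min(\theta,1)$, and $c>0$ with $1-\beta<c^2<1/2$. For $0<j-i\le p^\beta$, apply Lemma \ref{lem:pair} to $(X_i,X_j)$. Then $\sigma^2\le2p^{\beta-\theta}$, and $R_j$ and $R_i$ are the lengths of the plane vectors $(\rho R_i+\sigma T,\sigma W)$ and $(\rho R_i,\sigma R_i)$. Hence $|R_j-R_i|\le9\sigma\sqrt\ell\le1$ on $\Omega_n$. It therefore suffices to bound $R_i$ on a grid of $O(p^{1-\beta})$ indices. By Lemma \ref{lem:chi}, $\PP(R_i-\sqrt n>c\sqrt\ell)=O(p^{-c^2})$, and a union bound over the grid finishes the proof.\hfill$\square$

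\end{document}
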